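\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\setenumerate{label={\normalfont(\roman*)}}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\one}{\mathtt{1}}
\newcommand{\zero}{\mathtt{0}}
\newcommand{\tp}{\operatorname{top}}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title[Noncorrelated pattern sequences]{On the conjectural classification of\\ noncorrelated binary pattern sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

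\begin{abstract}
A binary pattern sequence records the parity of the number of occurrences of words from a finite set $A$ in the binary expansion of $n$. For words that begin and end with $\mathtt 1$, Konieczny proved that the sequence is noncorrelated whenever $A$ contains all such words of its maximal length $\ell\geq 2$. He verified the converse for $\ell \leq 5$ and conjectured it for all $\ell$.

We show that the converse fails for every $\ell \geq 6$. Moreover, no condition of a similar form can take its place: bounded-depth circuits that recognise noncorrelation have size doubly exponential in $\ell$. The converse does hold for all $\ell$ if noncorrelation is required for every choice of the shorter patterns. We also disprove Konieczny's second conjecture, that every noncorrelated pattern sequence is a periodic multiple of a dilation-invariant noncorrelated one.
\end{abstract}

\maketitle

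\section{Introduction}

One of the basic tests of pseudorandomness for a sequence $a \colon \NN_0 \to \{+1,-1\}$ is provided by its correlation coefficients
\[
 \gamma_a(m) := \lim_{N \to \infty} \frac1N \sum_{n=0}^{N-1} a(n)a(n+m).
\]
The sequence is \emph{noncorrelated} if $\gamma_a(m) = 0$ for every $m \geq 1$, that is, if its spectral measure is the Lebesgue measure. The Thue--Morse sequence, which counts the digit $\one$ in the binary expansion, fails this test already for $m=1$. The Rudin--Shapiro sequence, which counts the word $\mathtt{11}$, passes it. Both are \emph{binary pattern sequences}
\[
 a_A(n) = (-1)^{\#(A,n)},
\]
where $A$ is a finite set of words over $\Sigma = \{\zero,\one\}$ and $\#(A,n)$ counts their occurrences in the expansion of $n$. We are concerned with the problem of deciding which sets $A$ give noncorrelated sequences.

Allouche and Liardet \cite{AL} studied the correlations of generalised Rudin--Shapiro sequences. Zheng, Peng and Kamae \cite{ZPK18} solved the problem for words of length at most $3$. Konieczny \cite{Kon} gave an algorithm which solves it for words of length at most $\ell$ in time $2^{O(\ell)}$, and used it to count the solutions for $\ell = 4$. For further work on pattern sequences see \cite{ZPK21,Li}, and for constructions in larger bases using Hadamard matrices and their relatives see \cite{Frank,FM,MST}.

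The most precise results concern \emph{dilation-invariant} sequences, which satisfy $a(2n) = a(n)$. Call a word \emph{reduced} if it begins and ends with $\one$, and call a finite set of such words a \emph{reduced set}. Dilation-invariant pattern sequences correspond bijectively to reduced sets. The \emph{length} of a set is the length of its longest word, and a reduced set $A$ of length $\ell \geq 2$ is \emph{saturated} if $\one\Sigma^{\ell-2}\one \subset A$.

\begin{theorem}[{Konieczny \cite[Theorem C]{Kon}}]\label{thm:Kon}
Every saturated set gives a noncorrelated sequence. For $2 \leq \ell \leq 5$, no other reduced set of length $\ell$ does.
\end{theorem}

The second assertion was obtained by a computer search. Konieczny proposed two conjectures, which together would determine all noncorrelated pattern sequences up to periodic factors.

\begin{conjecture}[{\cite[Conjecture 1.1]{Kon}}]\label{conj:1}
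If $A$ is reduced and $a_A$ is noncorrelated, then $A$ is saturated.
\end{conjecture}

\begin{conjecture}[{\cite[Conjecture 1.2]{Kon}}]\label{conj:2}
Every noncorrelated binary pattern sequence can be written as $p \cdot b$, where $p$ is periodic and $b$ is a noncorrelated dilation-invariant binary pattern sequence.
\end{conjecture}

We are not aware of later progress on either conjecture. We show that both are false. The first one fails for the set of twelve words
\begin{equation}\label{eq:example}
 A = \one\Sigma^3\one \cup \{\mathtt{101001},\ \mathtt{101011},\ \mathtt{111001},\ \mathtt{111011}\},
\end{equation}
and in fact it fails for every length that Theorem \ref{thm:Kon} leaves open.

\begin{alphatheorem}\label{thm:A}
Let $\ell \geq 6$ and let $w \in \Sigma^{\ell-4}$ be a word that contains both digits. Then the set
\[
 \one\Sigma^{\ell-3}\one \ \cup\ \one\Sigma w\Sigma\one
\]
gives a noncorrelated sequence, although it contains only four words of length $\ell$. More generally, every reduced set $B$ of length at most $\ell-2$ can be extended, by adding some reduced words of length $\ell-1$ and exactly four of length $\ell$, to a set that gives a noncorrelated sequence.
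\end{alphatheorem}

Thus Conjecture \ref{conj:1} holds for sets of length $\ell\geq 2$ if and only if $\ell \leq 5$. For each $\ell \geq 6$ there are at least $2^{2^{\ell-3}}$ counterexamples, to be compared with $2^{2^{\ell-2}}$ saturated sets.

In these examples the longest words have to cooperate with the shorter ones. This is unavoidable: saturation is the only property of the longest words which guarantees noncorrelation by itself. In this form, the converse part of Theorem \ref{thm:Kon} extends to all lengths.

\begin{alphatheorem}\label{thm:B}
Let $\ell \geq 2$ and $T \subset \one\Sigma^{\ell-2}\one$. The following are equivalent:
\begin{enumerate}
\item $T = \one\Sigma^{\ell-2}\one$;
\item $a_{T \cup B}$ is noncorrelated for every reduced set $B$ of length less than $\ell$;
\item $\gamma_{a_{T\cup B}}(1) = 0$ for every reduced set $B$ of length less than $\ell$.
\end{enumerate}
\end{alphatheorem}

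One might hope to repair Conjecture \ref{conj:1} by adding a few families of exceptions. Our construction is too flexible for that. Up to the signs of its rows, every Hadamard matrix of order $2^k$ appears as a table of values of a noncorrelated dilation-invariant pattern sequence of length at most $3k$ (Remark \ref{rmk:Hadamard}). This leads to an unconditional lower bound on the complexity of any correct criterion. Below, a \emph{circuit} is a Boolean circuit built from NOT gates and from AND, OR and XOR gates with arbitrarily many inputs. A reduced set of length at most $\ell$ is encoded by its indicator function, which consists of $2^{\ell-1}$ bits.

\begin{alphatheorem}\label{thm:C}
For every $D \in \NN$ there is $c > 0$ such that the following holds for all large $\ell$. Every circuit of depth at most $D$ which, given a reduced set $A$ of length at most $\ell$, decides whether $a_A$ is noncorrelated, has at least $2^{2^{c\ell}}$ gates.
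\end{alphatheorem}

To interpret this, consider a criterion given by a fixed formula. We allow it to test words for membership in $A$, to use arbitrary relations between words that do not depend on $A$, and to apply the quantifiers ``for all'', ``for some'' and ``for an odd number of'' to words of length $O(\ell)$. Saturation is of this form. Every such formula yields circuits of bounded depth and size $2^{O(\ell)}$, so none of them characterises noncorrelation. The apparent lack of a simple criterion for general pattern sequences was noted in \cite{Kon}. Theorem \ref{thm:C} proves a precise version of this, already for dilation-invariant sequences.

Finally, we turn to Conjecture \ref{conj:2}, which was checked in \cite{Kon} for lengths up to~$4$.

\begin{alphatheorem}\label{thm:D}
There is a noncorrelated binary pattern sequence $a$ of length at most $22$ such that the unique dilation-invariant pattern sequence $b$ with $a/b$ periodic satisfies $\gamma_b(1) = 1/32$. In particular, Conjecture \ref{conj:2} is false.
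\end{alphatheorem}

None of the proofs uses a computer. We group pairs of integers by the highest digit in which they differ and then vary a digit above it, in the spirit of the combinatorial approach of Marcovici, Stoll and Tahay \cite{MST}. The connection with Hadamard matrices appears in \cite{Frank} and \cite[Remark 5.2]{Kon}, where the order of the matrix equals the number of digits. The new point is that larger matrices can be inserted in base $2$, at places singled out by a marker word. Markers are borrowed from the study of automorphisms of the full shift \cite{Hedlund}. Theorem \ref{thm:C} also relies on Dillon's partial spread construction \cite{Dillon} and on the lower bound of Razborov and Smolensky \cite{Razborov,Smolensky}.

\section{Background and definitions}

\noindent\textit{\textbf{Convention:} All expansions are binary. Higher positions carry more significant digits and are written further to the left. Exponents of $-1$ are computed in $\FF_2$.}

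\subsection{Pattern sequences}
Let $\Omega$ be the set of sequences $x = (x_i)_{i \in \ZZ}$ of digits, only finitely many of which equal $\one$. We identify $n = \sum_i n_i2^i \in \NN_0$ with its sequence of digits, so that $\NN_0$ consists of the elements of $\Omega$ that vanish at all negative positions. For a finite interval $I = [s,t) \subset \ZZ$ we put $x_I = x_{t-1}\cdots x_{s}$. The integer with expansion $v$ is denoted by $[v]_2$.

Let $A$ be a finite set of words, each containing the digit $\one$. An \emph{occurrence} of $A$ in $x$ is an interval $I$ with $x_I \in A$, and $\#(A,n)$ is the number of occurrences of $A$ in $n$ contained in $[0,\infty)$. If $A$ is reduced, the last restriction is automatic. A pattern sequence has \emph{length at most $\ell$} if it equals $a_A$ for a set $A$ of words of length at most $\ell$. The empty set is allowed. We have $a_Aa_B = a_{A \oplus B}$, where $\oplus$ is the symmetric difference. Every dilation-invariant pattern sequence equals $a_A$ for exactly one reduced set $A$ \cite[Lemmas 2.2 and 2.8]{Kon}.

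\subsection{Invariant and periodic sequences}
The following facts will be needed in Section \ref{sec:periodic}.

\begin{lemma}\label{lem:basic}
Let $\ell \in \NN$.
\begin{enumerate}
\item If $g \colon \Sigma^\ell \to \FF_2$ and $g(\zero^\ell) = 0$, then $n \mapsto (-1)^{\sum_{t \in \ZZ} g(n_{[t,t+\ell)})}$ is a dilation-invariant pattern sequence of length at most $\ell$.
\item If $p \colon \NN_0 \to \{+1,-1\}$ has period $2^{\ell-1}$ and $p(0) = 1$, then $p$ is a pattern sequence of length at most $\ell$.
\item The only periodic dilation-invariant pattern sequence is the constant $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write $g$ as a multilinear polynomial without constant term. It is enough to consider one monomial, with variables indexed by a set $P$. The sum over $t$ then counts the occurrences of those words of length $\max P - \min P + 1$ that have $\one$ at all places in $P - \min P$. These words are reduced.

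(ii) Let $A$ consist of the words $v \in \Sigma^\ell$ with $p([v]_2) \neq p(\lfloor [v]_2/2 \rfloor)$. Then
\[
 a_A(n) = \prod_{t \geq 0} p(\lfloor n/2^t \rfloor)\, p(\lfloor n/2^{t+1}\rfloor) = p(n).
\]

(iii) Let $p$ be such a sequence, with period $2^jM$ where $M$ is odd. Then $M$ is also a period, since $p(n+M) = p(2^jn + 2^jM) = p(n)$. Given $n$, take a large $N$ with $2^N \equiv 1 \pmod M$. No occurrence in $2^Nn+n$ meets both copies of the expansion of $n$, so $p(n) = p(2n) = p(2^Nn+n) = p(n)^2 = 1$.
\end{proof}

\section{Correlation coefficients}\label{sec:corr}

In this section we obtain a sufficient condition for noncorrelation (Proposition \ref{prop:Hadamard}) which generalises saturation.

\subsection{The highest differing digit}
For distinct $x,x' \in \Omega$, let $\tp(x,x')$ be the highest position where they differ. If $m \geq 1$ and $S \geq 0$, then
\begin{equation}\label{eq:carry}
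 \tp(n,n+m) \geq S \iff (n \bmod 2^S) + m \geq 2^S,
\end{equation}
and this holds for at most $m$ residue classes modulo $2^S$.

Let $a$ be a pattern sequence of length at most $\ell$, let $0 \leq r < 2^s \leq r' < 2^{s+1}$, and consider the integers
\begin{equation}\label{eq:pair}
 x = 2^{s+1}z + r, \qquad x' = 2^{s+1}z + r' \qquad (z \in \NN_0).
\end{equation}
Call an occurrence $I$ in $x$ or in $x'$ \emph{low} if $\min I \leq s$. The other occurrences are common to $x$ and $x'$, so only the low ones contribute to $a(x)a(x')$. In particular, this product is a $2^{\ell-1}$-periodic function of $z$. We denote its mean by $c(r,r')$.

\begin{lemma}\label{lem:top}
For each $m \geq 1$ the coefficient $\gamma_a(m)$ exists, and
\[
 \gamma_a(m) = \sum_{s=0}^\infty 2^{-s-1} \sum_{r} c(r,r+m),
\]
where the inner sum is over all $r$ with $0 \leq r < 2^s \leq r+m < 2^{s+1}$. In particular,
\begin{equation}\label{eq:gamma1}
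 \gamma_a(1) = \sum_{s=0}^\infty 2^{-s-1} c(2^s-1,2^s).
\end{equation}
\end{lemma}
\begin{proof}
The set of $n$ with $\tp(n,n+m) = s$ is the union of the progressions $2^{s+1}\NN_0 + r$ for $r$ in the inner sum. By \eqref{eq:carry}, the integers with $\tp(n,n+m) \geq S$ have density at most $m/2^S$. Let $S \to \infty$.
\end{proof}

\subsection{Hadamard blocks}\label{ssec:blocks}
Let $k \geq 1$. A word $w$ is a \emph{$k$-marker} if no sequence contains two occurrences of $w$ that differ by a nonzero shift smaller than $k$. Fix a $k$-marker $w$, put $d = |w|+k$, and consider $a = a_A$ with
\begin{equation}\label{eq:blockset}
 A = \one\Sigma^{d-1}\one \oplus B \oplus C.
\end{equation}
Here $B$ is a reduced set of length at most $d$, and $C$ is a reduced set all of whose words have the form $vwu$ with $0 \leq |u|,|v| \leq k$. For $u,u',v \in \Sigma^k$ define
\[
 H(v,u) := a([vwu]_2), \qquad G(u,u') := 2^{-k}\sum_{v \in \Sigma^k} H(v,u)H(v,u').
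\]
Thus $H$ is a Hadamard matrix exactly when $G(u,u') = 0$ for all $u \neq u'$.

For $t \in \ZZ$, split the interval $J_t = [t,t+d+k)$ into
\[
 U_t = [t,t+k), \qquad W_t = [t+k,t+d), \qquad V_t = [t+d,t+d+k).
\]
We say that $t$ is \emph{marked} in $x$ if $x_{W_t} = w$. Distinct marked indices differ by at least $k$, and every occurrence of $C$ lies inside $J_t$ for some marked $t$.

We compute $c(r,r')$ by choosing $z$ in \eqref{eq:pair} uniformly at random from $[0,2^{d+k})$. If $s-k < t \leq s$, then the digits in $W_t \cup V_t$ are independent, uniform, and common to $x$ and $x'$. Let $E_t$ be the event that such an index $t$ is marked. These $k$ events are disjoint, and each has probability $2^{-|w|}$.

\begin{lemma}\label{lem:block}
There are random signs $\varepsilon_t$, with $\varepsilon_t = 1$ whenever $t \leq 0$, such that
\[
 c(r,r') = \sum_{t = s-k+1}^{s} \EE\big[\ind_{E_t}\,\varepsilon_t\, G(x_{U_t},x'_{U_t})\big].
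\]
\end{lemma}
\begin{proof}
We count the occurrences of the three sets in \eqref{eq:blockset} separately.

Suppose first that none of the events $E_t$ holds. This condition involves only positions below $s+d$. A low occurrence of $C$ lies in $J_t$ for some marked $t \leq s$. Now necessarily $t \leq s-k$, so the occurrence lies below $s+d$. The same is true of low occurrences of $B$. The only possible low occurrence of $\one\Sigma^{d-1}\one$ that reaches $s+d$ is $[s,s+d]$. Since $x_s = \zero$ and $x'_s = \one$, it is never an occurrence in $x$, and it is an occurrence in $x'$ exactly when $x_{s+d} = \one$. Hence $a(x)a(x')$ is $(-1)^{x_{s+d}}$ times a function of the lower digits, and this case contributes $0$ to the mean.

Suppose now that $E_t$ holds. We claim that every low occurrence $I$ with $\max I \geq t+d$ is contained in $J_t$. If $|I| \leq d+1$, then $\min I \geq t$ and $\max I \leq s+d < t+d+k$, as required. Otherwise $I$ is an occurrence of $C$, so $I \subset J_{t'}$ for some $t'$ marked in the same sequence. We have $t' \leq s < t+k$ and $t'+d+k > t+d$. Thus $|t'-t| < k$, which forces $t' = t$.

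Let $\varepsilon_t$ be $-1$ raised to the number of low occurrences $I$ in $x$ and in $x'$ with $\min I < t$ and $\max I < t+d$. If $t \leq 0$ there are none, because reduced words end with $\one$. By the claim, all remaining low occurrences lie in $J_t$, and so
\[
 a(x)a(x') = \varepsilon_t\, H(x_{V_t},x_{U_t})\, H(x_{V_t},x'_{U_t}) \qquad \text{on } E_t.
\]
The event $E_t$, the sign $\varepsilon_t$ and the words $x_{U_t}, x'_{U_t}$ depend only on positions below $t+d$. Averaging over $x_{V_t}$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:Hadamard}
If $A$ has the form \eqref{eq:blockset} and $H$ is a Hadamard matrix, then $a_A$ is noncorrelated.
\end{proposition}
\begin{proof}
In Lemma \ref{lem:block} we have $s \in U_t$, so $x_{U_t} \neq x'_{U_t}$. Hence all the means $c(r,r')$ vanish, and Lemma \ref{lem:top} applies.
\end{proof}

For $k=1$ and $C = \emptyset$, the matrix $H$ is always Hadamard, and we recover the first assertion of Theorem \ref{thm:Kon}.

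\section{Dilation-invariant sequences}

\subsection{Counterexamples}
We now take $k=2$. A word that contains both digits is a $2$-marker. The shortest such words have length $2$, which is why the construction starts at $\ell = 2+2+2$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
We have $d = \ell-2$. Put $\beta = 1$ if $\one w\one \in B$ and $\beta = 0$ otherwise, and define $A$ by \eqref{eq:blockset} with
\[
 C = \begin{cases} \one\Sigma w\Sigma\one & \text{if } \beta = 0,\\ \one\Sigma w\Sigma\one \cup \one w\Sigma\one & \text{if } \beta = 1.\end{cases}
\]
The words of length at most $\ell-2$ in $A$ are exactly those of $B$, and $A$ has four words of length $\ell$. For $B = \emptyset$ we obtain the set displayed in the theorem, which for $w = \mathtt{10}$ is \eqref{eq:example}.

Consider the word $vwu = v_1v_0\,w\,u_1u_0$. Factors that avoid $u$ or avoid $v$ only change the signs of rows or columns of $H$. There are four other factors, and
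\begin{align*}
 \ind_A(v_0wu_1) &= \beta v_0u_1, & \ind_A(v_0wu_1u_0) &= (1-\beta)v_0u_0,\\
 \ind_A(v_1v_0wu_1) &= v_1u_1, & \ind_A(v_1v_0wu_1u_0) &= v_1u_0,
\end{align*}
with products of digits on the right. For the third equality, note that $v_1v_0wu_1 \notin \one w\Sigma\one$ because $w$ is a $2$-marker. Up to the signs of rows and columns we therefore have
\[
 H(v,u) = (-1)^{v_0u_\beta + v_1(u_0+u_1)}.
\]
The linear forms $u_\beta$ and $u_0+u_1$ are independent over $\FF_2$, so the columns of this matrix are the four characters of $\FF_2^2$. Thus $H$ is a Hadamard matrix, and Proposition \ref{prop:Hadamard} applies.
\end{proof}

Reduced words of length at most $L$ are the expansions of the odd integers below $2^L$. Hence there are $2^{2^{\ell-3}}$ choices of $B$, as stated in the introduction.

\subsection{The converse for all lengths}
To prove Theorem \ref{thm:B} we choose the shorter patterns at random and exhibit a nonzero Fourier coefficient of $\gamma(1)$.

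\begin{proof}[Proof of Theorem \ref{thm:B}]
Theorem \ref{thm:Kon} gives (i) $\Rightarrow$ (ii), and (ii) $\Rightarrow$ (iii) is trivial. Suppose that (i) fails, say $\one w \one \notin T$ with $w \in \Sigma^{\ell-2}$, and put $z_0 = [w]_2$.

Let $B$ be a uniformly random reduced set of length less than $\ell$. For odd $n$, put
\[
 \eta(n) := a_B(n)\,a_B((n-1)/2) = (-1)^{|\{1 \leq j < \ell \,:\, n_{[0,j)} \in B\}|}.
\]
This depends only on $n \bmod 2^{\ell-1}$. For odd $n < 2^{\ell-1}$, the reduced words tested in the exponent are the expansion of $n$ and expansions of smaller odd integers. It follows that the values of $\eta$ on the odd residues modulo $2^{\ell-1}$ are independent uniform signs.

Put $\rho_i(z) = 2^{i+1}z + 2^i-1$. Then $\rho_0(z) = 2z$, $\rho_i(z) = 2\rho_{i-1}(z)+1$ and $\rho_s(z)+1 = 2^s(2z+1)$. Consequently,
\[
 \chi_{s,z} := a_B(\rho_s(z))\,a_B(\rho_s(z)+1) = \eta(2z+1)\prod_{i=1}^s \eta(\rho_i(z)),
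\]
which depends only on $s$ and $z \bmod 2^{\ell-2}$. For $0 \leq z < 2^{\ell-2}$, let $\theta_{s,z} \in [-1,1]$ be the average of $a_T(\rho_s(z'))a_T(\rho_s(z')+1)$ over $z' \in \{z, z+2^{\ell-2}\}$. These numbers do not depend on $B$, and $\theta_{0,z_0} = 1$ because $\one w\one \notin T$. By \eqref{eq:gamma1},
\begin{equation}\label{eq:fourier}
 \gamma_{a_{T \cup B}}(1) = 2^{1-\ell}\sum_{s=0}^\infty 2^{-s} \sum_{0 \leq z < 2^{\ell-2}} \theta_{s,z}\,\chi_{s,z}.
\end{equation}

The expectation of $\eta(2z_0+1)\chi_{s,z}$ equals $1$ if the product $\chi_{s,z}$ reduces to the single variable $\eta(2z_0+1)$, and equals $0$ otherwise. For $s = 0$ the former happens only when $z = z_0$. For odd $s$ it never happens, since the number of factors is even. We claim that for each even $s \geq 2$ it happens for at most two values of $z$.

This is trivial for $\ell \leq 3$, so let $\ell \geq 4$. We have $\rho_1(z) \equiv 1 \pmod 4$, $\rho_2(z) \equiv 3 \pmod 8$, and $\rho_i(z) \equiv 7 \pmod 8$ for $i \geq 3$. Thus $\eta(\rho_1(z))$ and $\eta(\rho_2(z))$ are distinct variables, and both survive in $\chi_{s,z}$ unless $2z+1$ is congruent to $4z+1$ or to $8z+3$ modulo $2^{\ell-1}$. Each of these congruences has one solution modulo $2^{\ell-2}$, which proves the claim.

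It now follows from \eqref{eq:fourier} that
\[
 \EE\big[\eta(2z_0+1)\,\gamma_{a_{T\cup B}}(1)\big] \geq 2^{1-\ell}\Big(1 - 2\sum_{j=1}^\infty 4^{-j}\Big) = \frac{2^{1-\ell}}{3} > 0.
\]
Hence (iii) fails.
\end{proof}

\section{Complexity of verifying noncorrelation}

In this section we encode a counting problem in the question of noncorrelation, and deduce Theorem \ref{thm:C}. We identify $\Sigma^k$ with $\FF_2^k$ and write $u \cdot v = \sum_i u_iv_i$.

\subsection{Prescribing the matrix}
We use the construction of Section \ref{ssec:blocks} with the $k$-marker $w = \one\zero^{k-1}$ and with $B = \emptyset$. Then $d = 2k$, and $A$ has length at most $3k$.

\begin{lemma}\label{lem:prescribe}
For each $K \colon \Sigma^k \times \Sigma^k \to \FF_2$ one can choose $C$ so that $H(v,u) = \pm(-1)^{K(v,u)}$, with a sign that does not depend on $u$. The indicator function of the resulting set $A$ is an affine function of $K$ over $\FF_2$.
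\end{lemma}
\begin{proof}
Write $\Phi(v,u) := K(v,u) + K(v,0) + u\cdot v$ as a multilinear polynomial. Since $\Phi(v,0) = 0$, each of its monomials $M$ contains a variable from $u$. Take all words $vwu$ with $M(v,u) = 1$. Delete the letters of $u$ below the lowest variable of $M$ and the letters of $v$ above the highest variable of $M$ (all of $v$, if $M$ has no variable from $v$). The resulting set $C_M$ is reduced, and $\#(C_M,x)$ is the sum of $M(x_{V_t},x_{U_t})$ over the marked indices $t$.

Let $C$ be the symmetric difference of the sets $C_M$ over the monomials of $\Phi$. Its indicator function is linear in $\Phi$, and hence affine in $K$. Moreover,
\[
 \#(A,x) \equiv \sum_{t} x_tx_{t+d} + \sum_{t \text{ marked}} \Phi(x_{V_t},x_{U_t}) \pmod 2.
\]
Take $x = [vwu]_2$. The first sum is $u \cdot v$, and the marked index $t = 0$ contributes $\Phi(v,u)$. For a marked index $t \leq -k$ we have $x_{U_t} = 0$, so its contribution vanishes. The total contribution of the indices $t \geq k$ does not depend on $u$.
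\end{proof}

\begin{remark}\label{rmk:Hadamard}
If $(-1)^K$ is any Hadamard matrix of order $2^k$, then the sequence given by Lemma \ref{lem:prescribe} is noncorrelated by Proposition \ref{prop:Hadamard}.
\end{remark}

\subsection{Counting}
We apply Lemma \ref{lem:prescribe} to Dillon's partial spread functions \cite{Dillon}. Let $k \geq 4$ be even, put $q = 2^{k/2}$, and fix an isomorphism of additive groups $\FF_2^k \cong \FF_q^2$. Call a nonzero vector in $\FF_2^k$ a \emph{run} if its $\one$s are consecutive. Let $\mathcal L$ be the set of lines through the origin of $\FF_q^2$ that contain no run. There are at most $k^2$ runs, so $|\mathcal L| \geq q+1-k^2$.

For $\mathcal S \subset \mathcal L$, let $Y$ be the union of the lines in $\mathcal S$ with the origin removed. Let $A(\mathcal S)$ be the set given by Lemma \ref{lem:prescribe} for $K(v,u) = \ind_Y(u+v)$. Its indicator function is an affine function of the indicator function of $\mathcal S$.

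\begin{proposition}\label{prop:count}
The sequence $a = a_{A(\mathcal S)}$ is noncorrelated if and only if $|\mathcal S| = q/2$.
\end{proposition}
\begin{proof}
Put $\nu = |\mathcal S|$ and $\sigma = q-2\nu$, so that $|Y| = \nu(q-1)$. Let $e = u+u' \neq 0$. For each ordered pair of distinct lines, $e$ is uniquely a sum of a point on the first and a point on the second. Both points are nonzero unless $e$ lies on one of the two lines. Also, $e$ is a sum of two nonzero points of its own line in $q-2$ ways. Hence
\[
 |Y \cap (Y+e)| = \begin{cases} \nu(\nu-1) & \text{if } e \notin Y,\\ (\nu-1)(\nu-2) + q-2 & \text{if } e \in Y,\end{cases}
\]
and therefore
\begin{equation}\label{eq:gram}
 2^kG(u,u') = q^2 - 4|Y| + 4|Y \cap (Y+e)| = \sigma^2 + 4\sigma\ind_Y(e).
\end{equation}
If $\sigma = 0$, then $a$ is noncorrelated by Proposition \ref{prop:Hadamard}.

For the converse, apply Lemma \ref{lem:block} with $r = 2^s-1$ and $r' = 2^s$. The sequences $x$ and $x'$ differ exactly on $[0,s]$. So $x_{U_t} + x'_{U_t}$ is a run, and $G(x_{U_t},x'_{U_t}) = 2^{-k}\sigma^2$ by \eqref{eq:gram}. Each of the $k$ events $E_t$ has probability $2^{-k}$, and $\varepsilon_t = 1$ for all but at most $s$ values of $t$. Thus $c(2^s-1,2^s) \geq 4^{-k}\sigma^2(k-2s)$, and \eqref{eq:gamma1} yields
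\[
 \gamma_a(1) \geq 4^{-k}\sigma^2\sum_{s=0}^\infty 2^{-s-1}(k-2s) = (k-2)\,4^{-k}\sigma^2.
\]
This is positive when $\sigma \neq 0$.
\end{proof}

\subsection{Complexity}
It remains to invoke the classical lower bound for counting.

\begin{theorem}[Razborov \cite{Razborov}, Smolensky \cite{Smolensky}]\label{thm:RS}
For every $D \in \NN$ there is $\delta > 0$ such that, for all large $N$, every circuit of depth at most $D$ which computes the majority of $N$ bits has at least $2^{N^\delta}$ gates.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Suppose that a circuit as in the statement has $Z$ gates. Put $k = 2\lfloor \ell/6 \rfloor$ and $N = q/4 = 2^{\lfloor \ell/6\rfloor-2}$. For large $\ell$ we have $|\mathcal L| \geq 3q/4$. Fix distinct lines $L_1,\dots,L_N \in \mathcal L$ and, for each $0 \leq j \leq N$, a set $\mathcal S_j$ of $q/2-j$ other lines from $\mathcal L$.

Let $\xi \in \{0,1\}^N$. By Proposition \ref{prop:count}, the set $A(\mathcal S_j \cup \{L_i : \xi_i = 1\})$ gives a noncorrelated sequence exactly when $\xi$ has $j$ nonzero entries. Each bit describing this set is an affine function of $\xi$, so it is computed by one XOR gate and at most one NOT gate. Feed these bits into a copy of the given circuit, and take the disjunction over all $j > N/2$. We obtain a circuit for majority of depth at most $D+3$ with $O(N(Z+2^\ell))$ gates. The bound on $Z$ follows from Theorem \ref{thm:RS}.
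\end{proof}

\section{Periodic factors}\label{sec:periodic}

We now prove Theorem \ref{thm:D}. The sequence will be a quadratic form in the digits of $n$, evaluated after a reversible local recoding. For finite sequences, it is well known that permuting the digits in the Rudin--Shapiro form produces new Golay sequences \cite{DJ}. Here the recoding has to commute with shifts, so we control it by markers, as in \cite{Hedlund}.

\subsection{The recoding}
For each $i \in \ZZ$ we introduce two \emph{rules} $P_i$ and $R_i$ of \emph{index} $i$, with the following templates:
\[
\begin{array}{c|ccccccccccc}
 \text{position} - i & 9 & 8 & 7 & 6 & 5 & 4 & 3 & 2 & 1 & 0 & -1\\ \hline
 P_i & & & \one & \one & \zero & * & \zero & * & \zero & * & \zero\\
 R_i & \one & \one & \one & \one & \zero & * & \zero & * & \zero & &
\end{array}
\]
Each template occupies a \emph{window} of nine consecutive positions. A rule \emph{applies} to $x \in \Omega$ if $x$ has the prescribed digits; the starred digits are arbitrary. The rule $P_i$ exchanges the digits at $i$ and $i+4$. The rule $R_i$ flips the digit at $i+2$.

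If $j$ is a starred position of a rule of index $i$ that applies to $x$, then the templates show that
\begin{equation}\label{eq:anchor}
 x_{j-1} = x_{j+1} = \zero \qquad\text{and}\qquad i+6 = \min\{j' > j : x_{j'} = x_{j'+1} = \one\}.
\end{equation}

\begin{lemma}\label{lem:rules}
Distinct rules that apply to $x$ act on disjoint sets of positions. Changing any digits at starred positions of applicable rules leaves the set of applicable rules unchanged.
\end{lemma}
\begin{proof}
Let $j$ be starred for an applicable rule of index $i$, and suppose that $j$ lies in the window of an applicable rule of index $i'$. Every prescribed $\one$ has a neighbour equal to $\one$, so $j \leq i'+5$. The minimum in \eqref{eq:anchor} then equals $i'+6$, and so $i' = i$. Since $P_i$ and $R_i$ act on different positions, the first assertion follows.

We also see that $j$ is not a prescribed position of any applicable rule. Hence all applicable rules remain applicable after the change. The changed positions are then still starred for applicable rules, so the same argument can be used for the reverse change. Thus no new rule becomes applicable.
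\end{proof}

Let $\phi(x)$ be the result of carrying out all rules that apply to $x$, and let $\phi_+(x)$ be the result of carrying out only those of index $i \geq 0$. By Lemma \ref{lem:rules}, both maps are well-defined involutions of $\Omega$. They change only digits whose neighbours are and remain $\zero$, so they preserve the occurrences of $\mathtt{11}$. For both maps, digit $j$ of the image depends only on $x_{[j-5,j+7]}$. The map $\phi$ commutes with shifts, while $\phi_+$ maps $\NN_0$ onto itself. Define
\[
 Q(y) := \sum_{j \in \ZZ} y_j(y_{j+2}+y_{j+9}), \qquad a(n) := (-1)^{Q(\phi_+(n))}, \qquad b(n) := (-1)^{Q(\phi(n))}.
\]

\begin{lemma}\label{lem:ab}
Both $a$ and $b$ are pattern sequences of length at most $22$, and $b$ is the unique dilation-invariant pattern sequence for which $a/b$ is periodic.
\end{lemma}
\begin{proof}
The $j$-th term of $Q(\phi(n))$ is a fixed function of $n_{[j-5,j+16]}$, so Lemma \ref{lem:basic}(i) applies to $b$ with $\ell = 22$. The sequences $\phi(n)$ and $\phi_+(n)$ agree at all positions $j \geq 4$. Hence only the terms with $j \leq 3$ contribute to $a(n)/b(n)$, and $a/b$ has period $2^{20}$. By Lemma \ref{lem:basic}(ii), $a$ is a pattern sequence of length at most $22$. Uniqueness follows from Lemma \ref{lem:basic}(iii), applied to the quotient of two candidates for $b$.
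\end{proof}

\subsection{A sign-reversing involution}
Let $\psi$ be either $\phi$ or $\phi_+$. For distinct $x,x' \in \Omega$ put
\[
 y = \psi(x), \qquad y' = \psi(x'), \qquad t = \tp(y,y').
\]
Let $\tilde y$ and $\tilde y'$ be obtained from $y$ and $y'$ by flipping the digit at $t+9$, and put $\tilde x = \psi(\tilde y)$ and $\tilde x' = \psi(\tilde y')$. The map $(x,x') \mapsto (\tilde x,\tilde x')$ preserves $t$ and is therefore an involution.

\begin{lemma}\label{lem:pairing}
Let $m \geq 1$, and apply this involution to the pairs $(x,x') = (n,n+m)$ with $n \in \NN_0$.
\begin{enumerate}
\item If $t \geq 0$, then $\tilde x \in \NN_0$. Whenever $\tilde x \in \NN_0$, the sequence $\tilde x'$ is the integer $\tilde x+m$.
\item Let $X \subset \NN_0$ be such that $\tilde x \in X$ for all $n \in X$. Then
\[
 \lim_{N \to \infty}\frac1N \sum_{n \in X,\ n < N} (-1)^{Q(\psi(n)) + Q(\psi(n+m))} = 0.
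\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Regard sequences of digits as vectors with integer entries. The vector $\psi(y) - y$ is a sum over rules, in which each summand is supported in the window of its rule and is determined by the digits of $y$ in that window. Flipping the digit at $t+9$ affects only windows contained in $[t+1,t+17]$, where $y$ and $y'$ agree. Hence $\tilde x - x = \tilde x' - x'$ as vectors, and this vector is supported in $[t+1,t+17]$. Both assertions follow.

(ii) In $\FF_2$ we have $Q(\tilde y) - Q(y) = y_t + y_{t+7} + y_{t+11} + y_{t+18}$, and likewise for $y'$. These two expressions differ only in their first term, so the involution reverses the sign of the summand. It therefore suffices to show that the number of $n \in X$ with $n < N \leq \tilde x$ is $o(N)$. If $\tp(n,n+m) < S$, then $t < S+5$, and so the integers $\tilde x$ and $n$ differ by less than $2^{S+22}$. By \eqref{eq:carry}, the number in question is at most $m(N/2^S+1) + 2^{S+22}$. As $S$ is arbitrary, we are done.
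\end{proof}

For $\psi = \phi_+$ we always have $t \geq 0$. For $\psi = \phi$ the recoding may move the difference between two integers to a negative position, and then the involution may lead out of $\NN_0$. We determine when the difference moves in this way for $m=1$.

\begin{lemma}\label{lem:exception}
Let $\psi = \phi$ and $(x,x') = (n,n+1)$. Then $t < 0$ if and only if $n \equiv 12 \pmod{16}$. In this case $y$ and $y'$ differ only at position $-4$.
\end{lemma}
\begin{proof}
If $n \equiv 12 \pmod{16}$, then $P_{-4}$ applies to $x$, and $x'$ differs from $x$ only at the starred position $0$. By Lemma \ref{lem:rules} the same rules apply to $x$ and $x'$, so $y$ and $y'$ differ only at $-4$.

Conversely, suppose that $y$ and $y'$ agree on $[0,\infty)$. Then $x$ and $x'$ have the same occurrences of $\mathtt{11}$. Since $x_0 \neq x'_0$, the digit at $0$ is changed in one of these two sequences, by $P_0$, $R_{-2}$ or $P_{-4}$. Let $i \in \{0,-2,-4\}$ be the index of this rule. By \eqref{eq:anchor}, the lowest occurrence of $\mathtt{11}$ in both sequences is $\{i+6,i+7\}$, and positions up to $i+5$ can be changed only by rules of index $i$. In particular, position $1$ is changed in neither sequence, so $x_1 = x'_1$.

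It follows that $n$ is even, and that $x$ and $x'$ differ only at the starred position $0$. By Lemma \ref{lem:rules} the same rules apply to both. Hence $y$ and $y'$ differ at position $4$, $0$ or $-4$, according as $i$ is $0$, $-2$ or $-4$. Only the last case is possible. So $P_{-4}$ applies, and $x_3x_2x_1x_0 = \mathtt{1100}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Lemma \ref{lem:pairing} with $\psi = \phi_+$ and $X = \NN_0$ shows that $a$ is noncorrelated. In view of Lemma \ref{lem:ab}, it remains to compute $\gamma_b(1)$. We take $\psi = \phi$ and $m = 1$, and split $\NN_0$ into three sets.

\smallskip
\textit{Case 1:} $n \not\equiv 12 \pmod{16}$. By Lemma \ref{lem:exception}, these are exactly the integers with $t \geq 0$. The involution preserves $t$, so by Lemma \ref{lem:pairing} this set contributes $0$.

\smallskip
In the other two cases $t = -4$, and the lowest occurrence of $\mathtt{11}$ in $x$, $y$ and $\tilde y$ is $\{2,3\}$. When $\phi$ is applied to any of these sequences, positions up to $1$ can be changed only by $P_{-4}$ and $R_{-4}$. Positions $2$, $3$ and $4$ are not changed, because each has a neighbour equal to $\one$.

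\smallskip
\textit{Case 2:} $n \equiv 12 \pmod{32}$. Here $y_4 = \tilde y_4 = \zero$, so $P_{-4}$ applies to both $y$ and $\tilde y$, and $R_{-4}$ applies to neither. Since $y$ and $\tilde y$ differ only at position $5$, the sequences $x$ and $\tilde x$ agree at all positions up to $4$. Thus $\tilde x$ is again a non-negative integer congruent to $12$ modulo $32$. By Lemma \ref{lem:pairing}, this set contributes $0$.

\smallskip
\textit{Case 3:} $n \equiv 28 \pmod{32}$. Here $x_4 = \one$, so $y_5 = x_5$. The rule $R_{-4}$ applies to $x$ exactly when $x_5 = \one$, so $y_{-2} = x_5$ as well. Moreover, $y_{-6} = y_{-13} = \zero$. As $y$ and $y'$ differ only at $-4$,
\[
 Q(y) + Q(y') = y_{-2} + y_5 + y_{-6} + y_{-13} = 0.
\]
Hence $b(n)b(n+1) = 1$ on the whole residue class, which contributes $1/32$.

\smallskip
Adding the three contributions gives $\gamma_b(1) = 1/32$.
\end{proof}

\begin{remark}
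Two questions are left open. The least length of a counterexample to Conjecture \ref{conj:2} lies between $5$ and $22$, and we have not determined it. We also do not know whether Conjecture \ref{conj:1} holds in a statistical sense, that is, whether the proportion of saturated sets among the reduced sets of length $\ell$ that give noncorrelated sequences tends to $1$. Theorems \ref{thm:A} and \ref{thm:C} do not exclude this.
\end{remark}

\begin{thebibliography}{ZPK21}

\bibitem[AL91]{AL} J.-P. Allouche and P. Liardet. Generalized Rudin--Shapiro sequences. \emph{Acta Arith.} 60 (1991), 1--27.

\bibitem[DJ99]{DJ} J. A. Davis and J. Jedwab. Peak-to-mean power control in OFDM, Golay complementary sequences, and Reed--Muller codes. \emph{IEEE Trans. Inform. Theory} 45 (1999), 2397--2417.

\bibitem[Dil74]{Dillon} J. F. Dillon. \emph{Elementary Hadamard difference sets}. PhD thesis, University of Maryland, 1974.

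\bibitem[Fra03]{Frank} N. P. Frank. Substitution sequences in $\ZZ^d$ with a non-simple Lebesgue component in the spectrum. \emph{Ergodic Theory Dynam. Systems} 23 (2003), 519--532.

\bibitem[FM21]{FM} N. P. Frank and N. Ma\~nibo. Spectral theory of spin substitutions. arXiv:2108.08642.

\bibitem[Hed69]{Hedlund} G. A. Hedlund. Endomorphisms and automorphisms of the shift dynamical system. \emph{Math. Systems Theory} 3 (1969), 320--375.

\bibitem[Kon21]{Kon} J. Konieczny. Algorithmic classification of noncorrelated binary pattern sequences. \emph{J. Number Theory} (2021). arXiv:1905.03283.

\bibitem[Li24]{Li} S. Li. On the orthogonality of generalized pattern sequences. \emph{Electron. Proc. Theor. Comput. Sci.} 403 (2024), 139--144.

\bibitem[MST20]{MST} I. Marcovici, T. Stoll and P.-A. Tahay. Discrete correlations of order 2 of generalised Rudin--Shapiro sequences: a combinatorial approach. arXiv:2006.13162.

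\bibitem[Raz87]{Razborov} A. A. Razborov. Lower bounds on the size of bounded depth circuits over a complete basis with logical addition. \emph{Math. Notes} 41 (1987), 333--338.

\bibitem[Smo87]{Smolensky} R. Smolensky. Algebraic methods in the theory of lower bounds for Boolean circuit complexity. In \emph{Proc. 19th ACM Symposium on Theory of Computing} (1987), 77--82.

\bibitem[ZPK18]{ZPK18} Y. Zheng, L. Peng and T. Kamae. Characterization of noncorrelated pattern sequences and correlation dimensions. \emph{Discrete Contin. Dyn. Syst.} 38 (2018), 5085--5103.

\bibitem[ZPK21]{ZPK21} Y. Zheng, L. Peng and T. Kamae. Spectral properties of pattern sequences of general degrees. 2021.

\end{thebibliography}

\end{document}
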